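\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Translational surfaces of constant principal-curvatures ratio:\\
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Yorov--Skopenkov--Pottmann classification of
translational surfaces with a planar generating curve and a constant ratio of
principal curvatures in simply isotropic geometry. A dimension count shows that
the second generating curve is planar as well. The rest takes one $3\times3$
determinant and elementary integrations. The same argument shows that in
Euclidean geometry only Scherk's minimal surfaces occur.
\end{abstract}

\section{Introduction}\label{sec-intro}

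We reprove the main result of Yorov, Skopenkov, and Pottmann
\cite[Theorem~23]{YSP} by elementary linear algebra. The result lists all
surfaces in isotropic space that have a constant ratio of principal curvatures
and are swept out by translating a planar curve along an arbitrary curve.

Surfaces with a constant ratio of principal curvatures are called \emph{CRPC
surfaces}; the ratio $-1$ gives minimal surfaces. If the ratio is negative, the
asymptotic curves cross at a fixed angle, which is useful in the design of
gridshells. Explicit Euclidean examples are scarce. Isotropic geometry supplies
more of them and serves as a testing ground for Euclidean arguments
\cite{YSP,SY}.

Our proof starts from the observation that the CRPC equation of a translational
surface involves the second fundamental form only through a quotient $L/N$ and
its reciprocal. If one generating curve is planar, then on each of its translates
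$N$ is a linear function of the slope. The equation confines all the functions
$1/N$ to one space of dimension at most five. Reciprocals of non-proportional
linear functions are linearly independent, and this forces the other curve to be
planar. The argument does not depend on the ratio or on the position of the plane,
and it also works in Euclidean geometry (Section~\ref{sec-euclidean}).

\subsection{Previous work}

\textbf{Euclidean geometry.} Dillen et al.\ \cite{DVVW} showed that a minimal
translational surface with a planar generating curve is a plane or one of Scherk's
surfaces. Hasanis and L\'opez \cite{HL} gave another proof and treated two spatial
curves. The Euclidean version of the problem for other ratios is raised in
\cite[Section~9]{YSP}.

\textbf{Isotropic geometry.} The minimal translational surfaces with two planar
generating curves are due to Strubecker \cite{Strubecker}. Constant mean or
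Gaussian curvature was studied by Milin \v{S}ipu\v{s} \cite{Milin} and, allowing
one spatial curve, by Aydin \cite{Aydin}.

For a general ratio, the only earlier proof that we know is the original one
\cite[Lemmas~24--28]{YSP}. It distinguishes five cases, establishes the
irreducibility of a family of conics and of a family of curves of degree up to
six, and integrates an ODE with radicals. Seven of its computations are referred
to a separate supplement. Below, Lemma~\ref{l-planar} replaces both non-planar
cases, a determinant replaces the conics, and the ODE becomes
$(1-b\sin w)\,w'=1-b^2$.

From \cite{YSP} we keep the three cases for a pair of planes and their
normalizations, the use of the slope as a variable, and the separation of
variables in Lemma~\ref{l-ii} and at the beginning of Lemma~\ref{l-in} and the end
of Lemma~\ref{l-nn}. Two other tools are classical: the determinant test for sums
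of products of one-variable functions (see \cite{RS}), and Mohr's description of a
symmetric $2\times2$ matrix by its eigenvalues and an angle. No result of the
cited works is used in the proofs.

\section{Preliminaries}\label{sec-preliminaries}

\subsection{Isotropic curvatures}

We follow the conventions of \cite{YSP}; see \cite{Sachs} for background. The
\emph{top view} of a vector $\mathbf{x}=(x,y,z)$ is $\bar{\mathbf{x}}=(x,y)$. A
plane is \emph{isotropic} if it is parallel to the $z$-axis. An \emph{isotropic
similarity} is an invertible affine map of $\mathbb{R}^3$ that induces a Euclidean
similarity of the top views.

A surface without isotropic tangent planes is \emph{admissible}. Locally it is a
graph $z=F(x,y)$. Its \emph{isotropic principal curvatures} $\kappa_1,\kappa_2$
are the eigenvalues of the Hessian $\nabla^2F$, and we put $2H=\kappa_1+\kappa_2$
and $K=\kappa_1\kappa_2$. The surface has \emph{constant ratio $a\neq0$} if
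$K\ne0$ and $\kappa_1/\kappa_2\in\{a,1/a\}$ everywhere. Equivalently,
\[
K\ne0\qquad\text{and}\qquad 4H^2/K=c,\qquad\text{where }c:=a+2+1/a .
\]
Note that $c=0$ only for $a=-1$, and $c=4$ only for $a=1$. An isotropic similarity
multiplies $\kappa_1$ and $\kappa_2$ by a common nonzero factor, so it preserves
the ratio.

\subsection{The CRPC equation for translational surfaces}

The \emph{translational surface} formed by $C^3$ curves $\alpha$ and $\beta$ is
$r(u,v)=\alpha(u)+\beta(v)$, where $u$ and $v$ range over intervals and the
differential of $r$ is nondegenerate. Put
\[
E=|\bar\alpha'|^2,\quad G=|\bar\beta'|^2,\quad D=\det(\bar\alpha',\bar\beta'),\quad
L=\det(\alpha',\beta',\alpha''),\quad N=\det(\alpha',\beta',\beta'').
\]
Admissibility means $D\ne0$, and then $\alpha'\times\beta'=D\,(-F_x,-F_y,1)$. Let
$P$ be the matrix with columns $\bar\alpha',\bar\beta'$. Differentiating the
identity $z=F(x,y)$ twice with respect to the parameters and using $r_{uv}=0$, we
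get
\begin{equation}\label{eq-hessian}
P^{\mathsf T}\,\nabla^2F\,P=\frac1D\begin{pmatrix}L&0\\0&N\end{pmatrix}.
\end{equation}
The matrix $P^{\mathsf T}P$ has diagonal entries $E,G$ and determinant $D^2$.
Hence $K=LN/D^4$ and $2H=(GL+EN)/D^3$. Thus, in any regular parametrizations of
the two curves, the surface has constant ratio $a$ if and only if $LN\neq0$ and
\begin{equation}\label{eq-crpc}
G^2\,\frac LN+E^2\,\frac NL=cD^2-2EG .
\end{equation}

\section{Translational surfaces in isotropic geometry}\label{sec-translational}

\begin{theorem}[{\cite[Theorem~23]{YSP}}]\label{thm-main}
Let $a\ne0$, and let an admissible translational surface be formed by curves
$\alpha$ and $\beta$, with $\alpha$ planar. The surface has constant ratio $a$ of
isotropic principal curvatures if and only if an isotropic similarity maps it into
one of the surfaces
\begin{align}
&\bigl(u,\ v,\ v^2+au^2\bigr),\label{eq-ii}\\
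&\bigl(v+b\cos v,\ \ b\sin v+(b^2-1)\log|b-\sin v|+(1-b^2)u,\ \ e^u\bigr),
&&\text{if }a\ne1,\label{eq-in}\\
&\bigl(u+v,\ \ \log\cos u-\log\cos v,\ \ u\bigr),&&\text{if }a=-1,\label{eq-nn}
\end{align}
where $b:=(a+1)/(a-1)$. In this case $\beta$ is planar too.

In~\eqref{eq-ii}, $u,v\in\mathbb{R}$. In~\eqref{eq-in}, $u\in\mathbb{R}$ and $v$
ranges over an interval on which $\sin v\ne b$ and $b\sin v\ne1$. In~\eqref{eq-nn},
$(u,v)$ ranges over a domain in $(-\pi/2,\pi/2)^2\setminus\{u+v=0\}$.
\end{theorem}

Of the two conditions on $v$ in~\eqref{eq-in}, the first is automatic for $a>0$
and the second for $a<0$.

The theorem is the combination of Lemmas~\ref{l-planar}--\ref{l-nn}. In all of
them we are given an admissible translational surface with constant ratio $a$ and
planar $\alpha$. Lemma~\ref{l-planar} shows that $\beta$ is planar. Up to
interchanging the curves, three cases remain:
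\begin{enumerate}
\item both planes are isotropic (Lemma~\ref{l-ii});
\item only the plane of $\alpha$ is isotropic (Lemma~\ref{l-in});
\item neither plane is isotropic (Lemma~\ref{l-nn}).
\end{enumerate}
The ``if'' part is checked along with each case.

\subsection{Planarity of the second curve}

\begin{lemma}\label{l-planar}
The curve $\beta$ is planar.
\end{lemma}

\begin{proof}
Since $L\ne0$, the vector $\beta'$ is nowhere parallel to the plane of $\alpha$.
Hence in suitable affine (not necessarily Cartesian) coordinates, the whole curve
$\beta$ and a small arc of $\alpha$ can be parametrized as
\[
\beta(v)=(v,g(v),h(v)),\qquad \alpha(u)=(0,u,f(u)).
\]
Up to a common nonzero constant factor,
\[
L=f''(u),\qquad N=h''(v)-t\,g''(v),\qquad\text{where }t:=f'(u).
\]
As $f''\neq0$, we may regard $u$ as a function of $t$ on some interval.

The functions $L$ and $E$ depend only on $t$, and $G$ only on $v$. Since
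$\alpha'=(0,1,t)$, for each fixed $v$ the expression $cD^2-2EG$ is a polynomial in
$t$ of degree at most $2$. Rewrite~\eqref{eq-crpc} as
\[
\frac1N=\frac{cD^2-2EG}{G^2}\cdot\frac1L-\frac{N}{G^2}\cdot\frac{E^2}{L^2}.
\]
We see that for every $v$ the function $t\mapsto1/N$ is a linear combination of
the same five functions
\[
\frac1L,\qquad \frac tL,\qquad \frac{t^2}L,\qquad \frac{E^2}{L^2},\qquad
\frac{tE^2}{L^2}.
\]
On the other hand, the reciprocals of pairwise non-proportional polynomials of
degree at most $1$ are linearly independent on any interval. Indeed, as rational
functions they have distinct poles, except for at most one, which is a nonzero
constant.

Therefore the point $(g''(v):h''(v))$ of the projective line takes at most five
values. It is well defined because $N\ne0$, and it depends continuously on $v$, so
it is constant. Thus a nontrivial linear combination of $g$ and $h$ is an affine
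function of $v$, which means that $\beta$ lies in a plane.
\end{proof}

\subsection{Two planar curves}\label{sec-two}

Since $LN\ne0$, neither curve has a tangent parallel to the plane of the other. In
particular, the two planes meet in a line. After a translation, they pass through
the origin. Take any basis such that $e_1,e_3$ span the plane of $\alpha$ and
$e_2,e_3$ span the plane of $\beta$. The $e_1$-coordinate of $\alpha$ and the
$e_2$-coordinate of $\beta$ have nowhere vanishing derivatives. Taking them as
parameters, we can write the whole surface as
\begin{equation}\label{eq-normal}
r(u,v)=u\,e_1+v\,e_2+\bigl(f(u)+g(v)\bigr)e_3 .
\end{equation}
Here $f''g''\ne0$ and $L/N=f''/g''$. Dividing~\eqref{eq-crpc} by $EG$, we get
\begin{equation}\label{eq-UV}
\frac UV+\frac VU+2=\frac{cD^2}{EG},\qquad\text{where }\
U(u):=\frac{f''}{E},\quad V(v):=\frac{g''}{G}.
\end{equation}

\emph{If $a=1$, then both planes are isotropic.} Indeed, $\nabla^2F$ is then a
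nonzero scalar matrix, so~\eqref{eq-hessian} gives
$\bar\alpha'(u)\perp\bar\beta'(v)$ for all $u,v$. Hence the top views of both
curves are straight, while the curves themselves are not.

\begin{lemma}\label{l-ii}
If both planes are isotropic, then the surface is isotropic similar to a subset
of~\eqref{eq-ii}. Conversely, \eqref{eq-ii} has constant ratio $a$.
\end{lemma}

\begin{proof}
Take $e_3=(0,0,1)$. Then $E,G,D$ are constant. By~\eqref{eq-UV}, the continuous
function $U(u)/V(v)$ takes at most two values, hence is constant. So $f''$ and
$g''$ are constant, and the surface lies on the graph of a quadratic polynomial.
Removing its linear part, rotating about the $z$-axis, and scaling $z$, we get
$z=ax^2+y^2$. The converse is clear.
\end{proof}

\begin{lemma}\label{l-in}
If only the plane of $\alpha$ is isotropic, then $a\ne1$ and the surface is
isotropic similar to a subset of~\eqref{eq-in}. Conversely, \eqref{eq-in} has
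constant ratio $a$.
\end{lemma}

\begin{proof}
We have already seen that $a\ne1$. An isotropic similarity makes the planes of
$\alpha$ and $\beta$ equal to $x=0$ and $z=0$. Then~\eqref{eq-normal} can be taken
in the form $r=(v,\,f(u)+g(v),\,u)$. Here $E=D^2=f'^2$, so the right side
of~\eqref{eq-UV} does not depend on $u$. Hence $U$ takes at most two values and is
constant, say $U=-\lambda\ne0$. This reads $(1/f')'=\lambda$, so
$\lambda f=\log|u-u_0|+\mathrm{const}$, where $u-u_0$ does not change sign. The
similarity $(x,y,z)\mapsto(\lambda x,\lambda y,\pm(z-u_0))$ now takes the surface
into a graph
\[
z=e^{\,y-h(x)}
\]
with $h$ of class $C^3$. Its Hessian is $zM$, where
\[
M(x):=\begin{pmatrix}h'^2-h''&-h'\\-h'&1\end{pmatrix}.
\]

The eigenvalues of $M$ are distinct, hence $C^1$ in $x$. Since $(b+1)/(b-1)=a$,
they can be written as $(b\pm1)\rho$ with a $C^1$ function $\rho(x)\ne0$. The
symmetric matrix $M/\rho-bI$ has eigenvalues $\pm1$, so
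\begin{equation}\label{eq-mohr}
M=\rho\begin{pmatrix}b+\sin w&-\cos w\\-\cos w&b-\sin w\end{pmatrix}
\end{equation}
for some $C^1$ function $w(x)$. Comparing the second columns and the determinants,
we find that~\eqref{eq-mohr} is equivalent to
\begin{equation}\label{eq-three}
\rho\,(b-\sin w)=1,\qquad h'=\frac{\cos w}{b-\sin w},\qquad
h''=\frac{1-b^2}{(b-\sin w)^2}.
\end{equation}
In particular, $\sin w\ne b$. Differentiating the second equation and comparing
with the third, we get
\[
(1-b\sin w)\,w'=1-b^2 .
\]
The right side is nonzero because $a\neq0$. So $b\sin w\ne1$, and $w$ can serve as
a parameter on the whole interval. We obtain
\[
(1-b^2)\frac{dx}{dw}=1-b\sin w,\qquad
(1-b^2)\frac{dh}{dw}=\frac{(1-b\sin w)\cos w}{b-\sin w}
=b\cos w+\frac{(1-b^2)\cos w}{b-\sin w}.
\]
Up to additive constants,
\begin{equation}\label{eq-xh}
(1-b^2)\,x=w+b\cos w,\qquad (1-b^2)\,h=b\sin w+(b^2-1)\log|b-\sin w| .
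\end{equation}
The graph consists of the points $(x,\,h+u,\,e^u)$. Multiplying the first two
coordinates by $1-b^2$ and translating, we arrive at~\eqref{eq-in} with $v=w$.

Conversely, on an interval where $\sin w\ne b$ and $b\sin w\ne1$,
equations~\eqref{eq-xh} define a function $h(x)$ satisfying~\eqref{eq-three} with
$\rho:=1/(b-\sin w)$. Then~\eqref{eq-mohr} holds, so the Hessian has nonzero
eigenvalues $(b\pm1)\rho z$, whose ratio is $a$.
\end{proof}

\begin{lemma}\label{l-nn}
If neither plane is isotropic, then $a=-1$ and the surface is isotropic similar to
a subset of~\eqref{eq-nn}. Conversely, \eqref{eq-nn} has constant ratio $-1$.
\end{lemma}

\begin{proof}
An isotropic similarity makes the planes of $\alpha$ and $\beta$ equal to $z=x$
and $z=0$. Then~\eqref{eq-normal} can be taken in the form
$r=(u+v,\,f(u)+g(v),\,u)$. With $p:=f'(u)$ and $q:=g'(v)$, we have $E=1+p^2$,
$G=1+q^2$, and $D=q-p$. Equation~\eqref{eq-crpc} becomes
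\begin{equation}\label{eq-rank}
f''\cdot\frac{G^2}{g''}+\frac{E^2}{f''}\cdot g''
=\begin{pmatrix}1&p&p^2\end{pmatrix}C\begin{pmatrix}1\\q\\q^2\end{pmatrix},
\qquad
C:=\begin{pmatrix}-2&0&c-2\\0&-2c&0\\c-2&0&-2\end{pmatrix}.
\end{equation}
Evaluate both sides at three distinct values of $u$ and three distinct values of
$v$. The left side is a sum of two products of a function of $u$ and a function of
$v$, so it gives a $3\times3$ matrix of rank at most $2$. The right side gives the
product of $C$ and two Vandermonde matrices, which are invertible because $p$ and
$q$ are strictly monotone. Hence
\[
0=\det C=2c^2(c-4).
\]
We know that $a\ne1$, that is, $c\ne4$. So $c=0$ and $a=-1$.

Now~\eqref{eq-UV} gives $-U(u)=V(v)=\lambda$ for a constant $\lambda\neq0$, that
is, $(\arctan f')'=-\lambda$ and $(\arctan g')'=\lambda$. After the homothety with
coefficient $\lambda$ and a shift of the parameters, $\arctan f'=-u$ and
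$\arctan g'=v$. Thus $u,v\in(-\pi/2,\pi/2)$, and up to additive constants
$f=\log\cos u$ and $g=-\log\cos v$. Finally, $D=\tan u+\tan v\ne0$ gives
$u+v\ne0$. This is~\eqref{eq-nn}.

Conversely, for~\eqref{eq-nn} we have $U=-1$ and $V=1$, so $LN\ne0$
and~\eqref{eq-UV} holds with $c=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Translational surfaces in Euclidean geometry}\label{sec-euclidean}

The same steps settle the Euclidean version of the problem. For $a=-1$ the
following is the result of \cite{DVVW}; we have not found the other ratios in the
literature.

\begin{prop}\label{p-euclidean}
A translational surface with a planar generating curve has $K\ne0$ and constant
ratio $a\ne0$ of Euclidean principal curvatures if and only if $a=-1$ and the
surface is similar to a subset of a Scherk surface
\[
u\,e_1+v\,e_2+(\log\cos u-\log\cos v)\,e_3,\qquad u,v\in(-\pi/2,\pi/2),
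\]
where $e_1,e_2,e_3$ are linearly independent unit vectors and $e_1,e_2\perp e_3$.
\end{prop}

\begin{proof}
Redefine $E=|\alpha'|^2$, $G=|\beta'|^2$, and $D=|\alpha'\times\beta'|$. The second
fundamental form is $(L\,du^2+N\,dv^2)/D$, so the formulas for $K$ and $H$ and
equation~\eqref{eq-crpc} remain valid. The expression $cD^2-2EG$ is still at most
quadratic in $\alpha'$. Hence the proof of Lemma~\ref{l-planar} and the derivation
of~\eqref{eq-normal}--\eqref{eq-UV} apply unchanged.

Choose the basis as in the proposition, and put $k:=e_1\cdot e_2\in(-1,1)$,
$p:=f'$, $q:=g'$. Then $E=1+p^2$, $G=1+q^2$, and $D^2=EG-(k+pq)^2$. We
get~\eqref{eq-rank} with
\[
C=\begin{pmatrix}c(1-k^2)-2&0&c-2\\0&-2ck&0\\c-2&0&-2\end{pmatrix},
\qquad \det C=2c^2k\,(c-2-2k^2).
\]
As before, $\det C=0$. Since $c=a+2+1/a\notin(0,4)$, either $c=0$ or $k=0$.

Suppose that $c\ne0$, so $k=0$. Then~\eqref{eq-UV} reads
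\[
\frac UV+\frac VU=c-2-c\cdot\frac{p^2}{E}\cdot\frac{q^2}{G}.
\]
Taking two values of $v$ with different $q^2/G$, we see that the span of $U$ and
$1/U$ contains both $p^2/E$ and the nonzero constant $c-2$. The latter gives a
nontrivial equation of degree at most $2$ for $U$, so $U$ is constant. Then
$p^2/E=p^2/(1+p^2)$ is constant too, contradicting $f''\ne0$.

Thus $c=0$. The functions $f$ and $g$ are found, and the converse is checked, as
at the end of the proof of Lemma~\ref{l-nn}.
\end{proof}

\section{Open problems}

Lemma~\ref{l-planar} relies on $L$ being a product of a function of $u$ and a
function of $v$, which is where the planarity of $\alpha$ enters. The method
therefore says nothing about two spatial generating curves, the case left open in
\cite[Section~9]{YSP}. The helicoid is a sum of two helices and is minimal in both
geometries. We do not know whether there is such an example with a ratio
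$a\ne-1$.

\begin{thebibliography}{9}

\bibitem{YSP}
K.~Yorov, M.~Skopenkov, H.~Pottmann,
Surfaces of constant principal-curvatures ratio in isotropic geometry,
\emph{Beitr. Algebra Geom.} (2024), doi:10.1007/s13366-024-00768-5;
arXiv:2307.05968.

\bibitem{SY}
M.~Skopenkov, K.~Yorov,
Families of surfaces with constant ratio of principal curvatures and Plateau's
problem, arXiv:2510.14527.

\bibitem{DVVW}
F.~Dillen, I.~Van de Woestyne, L.~Verstraelen, J.~Walrave,
The surface of Scherk in $E^3$: a special case in the class of minimal surfaces
defined as the sum of two curves,
\emph{Bull. Inst. Math. Acad. Sinica} 26 (1998), 257--267.

\bibitem{HL}
T.~Hasanis, R.~L\'opez,
Classification and construction of minimal translation surfaces in Euclidean
space, arXiv:1809.02759.

\bibitem{Strubecker}
K.~Strubecker,
\"Uber die isotropen Gegenst\"ucke der Minimalfl\"ache von Scherk,
\emph{J. Reine Angew. Math.} 293/294 (1977), 22--51.

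\bibitem{Milin}
\v{Z}.~Milin \v{S}ipu\v{s},
Translation surfaces of constant curvatures in a simply isotropic space,
\emph{Period. Math. Hungar.} 68 (2014), 160--175.

\bibitem{Aydin}
M.~E.~Aydin,
Classifications of translation surfaces in isotropic geometry with constant
curvature, arXiv:1612.09061.

\bibitem{RS}
Th.~M.~Rassias, J.~\v{S}im\v{s}a,
\emph{Finite Sums Decompositions in Mathematical Analysis}, Wiley, 1995.

\bibitem{Sachs}
H.~Sachs, \emph{Isotrope Geometrie des Raumes}, Vieweg, 1990.

\end{thebibliography}
\end{document}
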